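\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exmp}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\EG}{\mathcal{E}G}
\newcommand{\Ncyc}{\mathrm{N}^{\mathrm{cyc}}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ev}{\mathrm{ev}}
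\newcommand{\const}{\mathrm{const}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\ETHH}{ETHH}
\DeclareMathOperator{\eTHH}{eTHH}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator*{\colim}{colim}

\title{The equivariant Dennis trace: a counterexample and a short construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Trace methods study algebraic $K$-theory by comparing it with topological Hochschild homology. For a finite group $G$ and a cofibrant ring $G$-spectrum $R$, Chan, Gerhardt, and Klang state that the Dennis trace refines to a map of spectra with $G$-action, from the equivariant algebraic $K$-theory of $R$ to its cyclic bar construction. We show that with their notion of weak equivalence this is false for every nontrivial $G$. We then give a short proof of a sharp replacement. The Dennis trace refines to a $G\times S^1$-equivariant map if equivalences are tested at the finite subgroups that meet $G$ trivially, and no larger family of finite subgroups works. This proves the Borel form of their statement. On fixed points it recovers the trace of Adamyk--Gerhardt--Hess--Klang--Kong.
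\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The algebraic $K$-groups of rings and ring spectra contain invariants from number theory and from the topology of manifolds. They are rarely accessible directly, and many calculations proceed by comparison with a simpler theory. The basic comparison is the Dennis trace
\[
K(R)\longrightarrow \THH(R)
\]
to topological Hochschild homology, on which the cyclotomic trace of \cite{BHM} is built.

When a finite group $G$ acts on $R$, both sides have equivariant versions. Merling and Malkiewich--Merling \cite{Merling,MM} construct a genuine $G$-spectrum $K_G(R)$, whose $H$-fixed points are the $K$-theory of perfect $R$-modules with a semilinear action of $H$. For $G=C_n$ there is the twisted topological Hochschild homology $\THH_{C_n}(R)$ of \cite{ABGHLM}. Adamyk, Gerhardt, Hess, Klang, and Kong \cite{AGHKK} define a trace
\begin{equation}\label{eq:aghkk}
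K_{C_n}(R)^{C_n}\longrightarrow \THH_{C_n}(R)
\end{equation}
and conjecture that it comes from an equivariant map.

Chan, Gerhardt, and Klang \cite{CGK} take the cyclic bar construction of $R$ as the target of such a map. They write $\eTHH(R)$ for it as a spectrum with $G\times S^1$-action, and $\ETHH(R)$ for it as a genuine $G\times S^1$-spectrum. Let $\cI K_G(R)$ be the spectrum with $G$-action underlying $K_G(R)$. Their main theorem \cite[Theorem 1.3]{CGK} is the following assertion.\footnote{The restatement in \cite[\S8]{CGK} asks for agreement with the Dennis trace only when $G=e$. Read literally, that is satisfied by the zero map for $G\neq e$, so we use the form in their introduction.}
\begin{itemize}
\item[$(*)$] For every cofibrant ring $G$-spectrum $R$, the Dennis trace underlies a morphism $\cI K_G(R)\to\eTHH(R)$ in the homotopy category of spectra with $G$-action.
\end{itemize}
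The meaning of $(*)$ depends on which maps are inverted. In \cite[\S2.1.3]{CGK} they are the maps that are equivalences on $H$-fixed points for all $H\leq G$. Hilman and Ramzi \cite{HR} instead describe the target as Borel equivariant, which means inverting all underlying equivalences. We prove $(*)$ in the Borel sense. We do not prove it in the sense of \cite{CGK}, because in that sense it is false.

\begin{thm}[Theorem \ref{thm:counter}]\label{intro:counter}
For every nontrivial finite group $G$ there is a cofibrant ring $G$-spectrum $R$ for which $(*)$ fails. Moreover, for $e\neq H\leq G$, no map $K_G(R)^H\to\ETHH(R)^H$ is compatible with the Dennis trace on underlying spectra.
\end{thm}

The example is a cofibrant model of the monoid ring of a monoid with $|G|+1$ elements. In fact $(*)$ also fails for the sphere spectrum (Example \ref{ex:sphere}).

The obstruction lives at the nontrivial subgroups of $G$, and it is the only one at finite subgroups of $G\times S^1$. Let $\cF$ be the family of finite subgroups of $G\times S^1$ that meet $G\times 1$ trivially. For a spectrum $X$ with $G$-action, let $\iota X$ be the genuine $G\times S^1$-spectrum obtained by letting the circle act trivially and changing universe.

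\begin{thm}[Theorem \ref{thm:trace} and Corollary \ref{cor:sharp}]\label{intro:trace}
Let $R$ be a cofibrant ring $G$-spectrum. The Dennis trace underlies a morphism
\[
\tr\colon \iota\,\cI K_G(R)\longrightarrow \ETHH(R)
\]
in the homotopy category obtained by inverting the maps that are equivalences on $L$-fixed points for all $L\in\cF$. Every family of finite subgroups for which this holds for all $R$ is contained in $\cF$.
\end{thm}

Restricting to $G$ gives the Borel form of $(*)$. If $|G|$ is invertible in $\pi_0R$, it also gives a map of genuine $G$-spectra $K_G(R)\to\ETHH(R)$ (Corollary \ref{cor:borel}). Theorem \ref{intro:trace} retains more than Borel information. For $G=C_n$ the diagonal subgroup $\Delta\leq C_n\times S^1$ lies in $\cF$, and we obtain the lift of \eqref{eq:aghkk} sought in \cite[Theorem 1.4]{CGK}.

\begin{thm}[Theorem \ref{thm:fixed}]
For $G=C_n$, the map induced by $\tr$ on $\Delta$-geometric fixed points is \eqref{eq:aghkk}.
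\end{thm}

The argument in \cite[\S\S4--8]{CGK} uses a model structure on $G$-spectral categories, equivariant bimodules, two Morita adjunctions, and an equivariant additivity theorem. We need none of these, and we use no result of \cite{CGK}. Two observations take their place. First, each subgroup in $\cF$ permutes the smash factors of the subdivided cyclic bar construction freely, so its geometric fixed points are ordinary $\THH$ with coefficients. Second, $R$ determines a strictly fixed object in the category that defines $K_G(R)$, so the Morita comparison comes from an equivariant functor. The other main inputs are nonequivariant additivity and Morita invariance, which are already needed to define \eqref{eq:aghkk}.

Much of the method comes from earlier work. The zigzag defining the trace is that of Dundas--McCarthy and Blumberg--Mandell \cite{DM,BM20}, in the form given by Campbell, Lind, Malkiewich, Ponto, and Zakharevich \cite{CLMPZ,CLMPZ2}. Applying it to $\Fun(\EG,-)$ is the idea of \cite{CGK}, and the role of the diagonal subgroup goes back to \cite{AGHKK,CGK}. Our fixed point calculation is a variant of those in \cite{ABGHLM}, \cite[\S7]{CLMPZ}, and \cite[Theorem 1.1]{CGK}. The fixed object is an instance of the rectification in \cite{Merling,MM}. To our knowledge the counterexamples and the sharp statement for $\cF$ are new.

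Hilman and Ramzi \cite{HR} use equivariant motives to construct a genuine, multiplicative Dennis trace; see also the discussion in \cite{CGKW}. Its source is a different $K$-theory, which depends on the genuine homotopy type of $R$, so it does not conflict with Theorem \ref{intro:counter}.

\subsection{Organization}
Section \ref{sec:background} states the results we use. Section \ref{sec:fixed} computes the geometric fixed points of $\ETHH$ at subgroups in $\cF$. Section \ref{sec:trace} constructs the trace and identifies it on fixed points. Section \ref{sec:obstruction} contains the counterexamples and does not depend on the construction, except for the positive half of Corollary \ref{cor:sharp}.

\section{Background}\label{sec:background}

Throughout, $G$ is a finite group, $\Gamma=G\times S^1$, and $\zeta_m=e^{2\pi i/m}$. Spectra are orthogonal spectra and modules are right modules.

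\subsection{Equivariant homotopy theory and norms}
An orthogonal spectrum with a group action can be indexed on a trivial or on a complete universe \cite[V.1]{MandellMay}. We call it a \emph{spectrum with action} in the first case and a \emph{genuine spectrum} in the second. The functor $\cI$ is the right derived change of universe, so $(\cI X)^H\simeq X^H$. The functor $\iota$ is left derived. It preserves homotopy colimits, suspension spectra, and underlying homotopy types.

A subgroup in $\cF$ projects isomorphically onto some $C_m\leq S^1$. Hence $\cF$ consists of the groups
\[
L(g,m)=\langle (g,\zeta_m)\rangle,\qquad g\in G,\quad g^m=e.
\]
A map of genuine $\Gamma$-spectra is an \emph{$\cF$-equivalence} if it is an equivalence on $L$-fixed points for all $L\in\cF$. Since $\cF$ is closed under subgroups, it is the same to ask this of the geometric fixed points $\Phi^L$. Inverting these maps gives a cocomplete stable $\infty$-category $\Sp^\Gamma_\cF$, on which each $\Phi^L$ with $L\in\cF$ is defined and preserves colimits \cite[IV.6, V.4]{MandellMay}.

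Let $L$ be a finite group. A \emph{cofibration} of $L$-spectra is a retract of a relative complex with cells $L_+\wedge_J F_VD^k_+$, where $J\leq L$ and $V$ is a representation of $J$. We use the point-set functor $\Phi^L$ of \cite[V.4]{MandellMay}. By its definition, a point of $Y(V)^L$ determines a point of $(\Phi^LY)(V^L)$, and the latter is unchanged by an equivariant isometry of $V$ that fixes $V^L$ pointwise. The norm $N_e^JX$ is the smash power $X^{\wedge J}$.

\begin{prop}[{\cite[Appendix B]{HHR}; see also \cite{ABGHLM,Malkiewich}}]\label{prop:norm}
\leavevmode
\begin{enumerate}
\item The functor $L_+\wedge_JN_e^J(-)$ preserves cofibrant objects and cofibrations between them.
\item On cofibrant $L$-spectra, $\Phi^L$ computes the derived geometric fixed points. It preserves wedges and annihilates spectra induced from proper subgroups.
\item For a cofibrant spectrum $X$, the diagonal $X\to\Phi^LN_e^LX$, $x\mapsto x\wedge\dots\wedge x$, is an isomorphism.
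\end{enumerate}
\end{prop}

If a simplicial $L$-spectrum is levelwise cofibrant and its degeneracies are cofibrations, then it is proper, so its realization is its homotopy colimit.

\subsection{Spectral categories and twisted topological Hochschild homology}
Call a small spectral category $\cC$ \emph{good} if its mapping spectra are cofibrant and its units $\bS\to\cC(c,c)$ are cofibrations. The small object argument gives a functor $Q$ with values in good spectral categories, together with a natural functor $Q\cC\to\cC$ that is the identity on objects and an equivalence on mapping spectra \cite[\S6]{SS03}, \cite[\S3]{CLMPZ2}. A \emph{$G$-spectral category} is a spectral category with a strict action of $G$. Being a functor, $Q$ preserves such actions. Goodness always refers to the underlying category.

We regard rings as categories with one object. As in \cite{CGK}, a ring $G$-spectrum is \emph{cofibrant} if it is so in the positive complete model structure. Forgetting the action preserves colimits of rings and takes generating cofibrations to cofibrations. So such a ring is cofibrant as a nonequivariant ring, and hence good \cite[Theorem 4.1]{SS00}.

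For a $\cC$-bimodule $\cM$, the cyclic bar construction has $q$-simplices
\[
\Ncyc_q(\cC;\cM)=\bigvee_{c_0,\dots,c_q}\cC(c_0,c_1)\wedge\dots\wedge\cC(c_{q-1},c_q)\wedge\cM(c_q,c_0).
\]
The face $d_i$ deletes $c_i$ by composing, and the degeneracy $s_i$ repeats $c_i$ by inserting a unit. For an automorphism $g$ of $\cC$, let $\cC_g(a,b)=\cC(a,gb)$ and put
\[
\THH(\cC;g)=|\Ncyc_\bullet(Q\cC;\cC_g)|.
\]
If $\cC$ is good, then omitting $Q$ does not change the homotopy type. For a cofibrant ring $C_n$-spectrum $R$ and $\sigma=\zeta_n$, the spectrum $\THH(R;\sigma)$ underlies $\THH_{C_n}(R)$.

\begin{thm}[Morita invariance, {\cite[\S5]{BM12}}]\label{thm:morita}
Let $F\colon\cC\to\cC'$ be a spectral functor commuting with automorphisms $g$ of $\cC$ and $\cC'$. Suppose that $F$ is an equivalence on mapping spectra, and that every object of $\cC'$ lies in the thick subcategory generated by the image of $F$. Then $\THH(\cC;g)\to\THH(\cC';g)$ is an equivalence.
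\end{thm}

\subsection{The Dennis trace}
We follow \cite{CLMPZ,CLMPZ2}. A \emph{spectral Waldhausen category} is a spectral category $\cC$ with a Waldhausen category $\cC_0$ on the same objects and a spectral functor $\Sigma^\infty\cC_0\to\cC$ that is the identity on objects. In each variable, the mapping spectra must send the zero object to zero, weak equivalences to equivalences, and pushouts along cofibrations to homotopy pushouts. Waldhausen's construction $w_\bullet S^{(n)}_\bullet$ lifts, strictly functorially, to spectral Waldhausen categories.

Let $E$ be a functor from spectral Waldhausen categories, possibly with actions, to a cocomplete stable $\infty$-category. Suppose that $E$ vanishes on the zero category. Since $S_0\cC$ is zero, the natural functor $\cC\to S_1\cC$ gives the usual structure maps in
\[
E^{\st}(\cC)=\colim_n\ \Sigma^{-n}\,|E(w_\bullet S^{(n)}_\bullet\cC)|.
\]
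There is a natural map $E\to E^{\st}$, and the construction commutes with colimit-preserving functors of the target. For $E(\cC)=\Sigma^\infty\ob\cC$, based at the zero object, $E^{\st}(\cC)$ is $K(\cC_0)$.

\begin{thm}[Additivity, {\cite[Theorem 5.9]{CLMPZ}}]\label{thm:add}
Let $g$ be an automorphism of a spectral Waldhausen category $\cC$. The canonical maps $\Sigma^n\THH(\cC;g)\to|\THH(w_\bullet S_\bullet^{(n)}\cC;g)|$ are equivalences. Hence so is $\THH(\cC;g)\to\THH^{\st}(\cC;g)$.
\end{thm}

Let $\End(\cC_0,g)$ be the Waldhausen category of pairs $(c,f\colon c\to gc)$. Each pair determines a $0$-simplex of $\THH(\cC;g)$. Applying $(-)^{\st}$ gives the \emph{twisted Dennis trace} of \cite[\S6]{CLMPZ},
\[
\tau_\cC\colon K(\End(\cC_0,g))\longrightarrow\THH^{\st}(\cC;g)\simeq\THH(\cC;g).
\]
It is natural for functors commuting with $g$. The ordinary Dennis trace is the case $g=\id$, restricted to the pairs $(c,\id)$.

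\subsection{Equivariant algebraic $K$-theory}\label{sec:K}
Let $R$ be a good ring spectrum with $G$-action, and let $\cP_0$ be a small version of the Waldhausen category of cofibrant perfect $R$-modules. The group $G$ acts on $\cP_0$: the module $gP$ is $P$ with scalars restricted along $g^{-1}$.

By \cite[\S\S3, 5]{CLMPZ2}, $\cP_0$ is the base of a spectral Waldhausen category $\cP$. Its mapping spectra are
\[
\cP(P,P')=\bN^\sharp F_{\bN R}\bigl(\bN(F_1S^1\wedge P),\bN(F_1S^1\wedge P')\bigr),
\]
where $(\bN,\bN^\sharp)$ is the adjunction with EKMM spectra. Left multiplication gives a ring map $\ell\colon R\to\cP(R,R)$, which is an equivalence. Twisting both modules by $g$ does not change the spectrum of linear maps between them, so the action of $G$ extends to $\cP$.

Let $\EG$ be the category with object set $G$ and one morphism $h\to k$ for each pair of objects. Put
\[
\cD_0=\Fun(\EG,\cP_0),\qquad (g\Theta)(h)=g\bigl(\Theta(g^{-1}h)\bigr).
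\]
Evaluation at $e$ is an equivalence $\ev\colon\cD_0\to\cP_0$, and the constant diagram functor $\const$ is an equivariant section of it. By \cite[Proposition 2.23 and Remark 2.24]{MM}, $\cI K_G(R)$ is Waldhausen's spectrum $\{|\ob w_\bullet S^{(n)}_\bullet\cD_0|\}_n$ with its induced action. In particular $K_G(R)^H\simeq K(\cD_0^H)$.

Suppose that $P\in\cP_0$ has a semilinear action of $G$. Define $\underline P\in\cD_0$ by $\underline P(h)=hP$, where $h\to k$ goes to the action of $k^{-1}h$, an $R$-linear map $hP\to kP$. Since $(g^{-1}k)^{-1}(g^{-1}h)=k^{-1}h$, the object $\underline P$ is strictly fixed by $G$.

If $\Theta\in\cD_0$ is fixed by $g$, then $\Theta(g)=g\Theta(e)$. So there is an exact functor
\[
a\colon\cD_0^{\langle g\rangle}\to\End(\cP_0,g),\qquad a(\Theta)=\bigl(\Theta(e),\,\Theta(e\to g)\bigr).
\]
It sends a semilinear module to the twisted endomorphism given by its action. Including the module $R$, and identifying it with $gR$ by $\underline R(e\to g)$, gives the Morita equivalence $\mu\colon\THH(R;g)\to\THH(\cP;g)$. Put
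\[
\tr_g=\mu^{-1}\circ\tau_\cP\circ K(a)\colon K_G(R)^{\langle g\rangle}\longrightarrow\THH(R;g).
\]
For $g=e$ this is the Dennis trace of $R$. For $G=C_n$ and $g=\sigma$ it is the map \eqref{eq:aghkk} of \cite[\S6.2]{AGHKK}, written for right modules.

\section{Fixed points of equivariant topological Hochschild homology}\label{sec:fixed}

This section contains the only equivariant calculation in the construction. For a $G$-spectral category $\cC$, let $\ETHH(\cC)$ be $|\Ncyc_\bullet(\cC;\cC)|$, regarded as a genuine $\Gamma$-spectrum.

\begin{prop}\label{prop:key}
Let $\cC$ be a good $G$-spectral category and let $L=L(g,m)$. There is an equivalence
\[
\Phi^L\ETHH(\cC)\simeq\THH(\cC;g),
\]
natural in $\cC$.
\end{prop}

\begin{proof}
By edgewise subdivision \cite[\S1]{BHM}, $\ETHH(\cC)$ restricted to $L$ is the realization of the simplicial $L$-spectrum
\[
Z_q=\bigvee_{c}\ \bigwedge_{i\in\Z/m(q+1)}\cC(c_i,c_{i+1}),
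\]
where $c$ runs over the tuples of objects indexed by $\Z/m(q+1)$. The face $d_i$ deletes, and $s_i$ repeats, every $c_j$ with $j\equiv i\pmod{q+1}$. The generator $(g,\zeta_m)$ applies $g$ and shifts indices by $q+1$. (The opposite orientation of the circle would replace $g$ by $g^{-1}$.)

The group $L$ acts freely on $\Z/m(q+1)$. So the stabilizer $J$ of a tuple $c$ freely permutes the smash factors in the summand of $c$. Let $X_c$ be the smash product of the first $m(q+1)/|J|$ factors, a cofibrant spectrum. Applying $j$ to the $j$th copy of $X_c$, for each $j\in J$, identifies $N_e^JX_c$ equivariantly with the summand of $c$. Hence
\begin{equation}\label{eq:wedge}
Z_q\cong\bigvee_{[c]}L_+\wedge_JN_e^JX_c,
\end{equation}
with one summand for each orbit of tuples.

A degeneracy is injective and equivariant on tuples, so it preserves stabilizers. On each summand it is $L_+\wedge_JN_e^J(-)$ applied to an insertion of units. By Proposition \ref{prop:norm}(1), the $Z_q$ are cofibrant and the degeneracies are cofibrations. Thus $|Z_\bullet|$ is a homotopy colimit, and its derived geometric fixed points are the homotopy colimit of $\Phi^LZ_\bullet$.

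Only the tuples with $J=L$ contribute to $\Phi^L$ of \eqref{eq:wedge}. These satisfy $c_{i+q+1}=gc_i$, so they are freely determined by $c_0,\dots,c_q$. For them,
\[
X_c=\cC(c_0,c_1)\wedge\dots\wedge\cC(c_{q-1},c_q)\wedge\cC(c_q,gc_0).
\]
By Proposition \ref{prop:norm}(3), we get a natural isomorphism
\[
\delta\colon\Ncyc_q(\cC;\cC_g)\longrightarrow\Phi^LZ_q,\qquad x\longmapsto x\wedge gx\wedge\dots\wedge g^{m-1}x.
\]

It remains to check that $\delta$ is simplicial. The degeneracies and the faces $d_i$ with $i>0$ act within each of the $m$ blocks, so they commute with $\delta$. For $d_0$, write $x=x_0\wedge\dots\wedge x_q$ with $x_i$ in spectrum level $V_i$. Then $d_0\delta(x)$ and $\delta d_0(x)$ are both obtained by composing $g^jx_q$ with $g^{j+1}x_0$ for every $j$. Their representatives differ only by a cyclic permutation of the $m$ copies of $V_0$. This is an $L$-equivariant isometry that fixes the $L$-fixed vectors, so the two define the same point of $\Phi^LZ_{q-1}$.

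Finally, $\Ncyc_\bullet(\cC;\cC_g)$ is proper because $\cC$ is good, so its homotopy colimit is $\THH(\cC;g)$.
\end{proof}

For an arbitrary $G$-spectral category $\cC$, define
\[
T(\cC)=\ETHH(Q\cC)\in\Sp^\Gamma_\cF.
\]

\begin{cor}\label{cor:T}
There are natural equivalences $\Phi^{L(g,m)}T(\cC)\simeq\THH(\cC;g)$. In particular $T$ vanishes on the zero category, and $T(\cC)\to\ETHH(\cC)$ is an $\cF$-equivalence when $\cC$ is good.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:key} to $Q\cC$, and Theorem \ref{thm:morita} to $Q\cC\to\cC$.
\end{proof}

\section{An equivariant Dennis trace}\label{sec:trace}

In this section $R$ is a good ring spectrum with $G$-action, for instance a cofibrant ring $G$-spectrum. We first map $R$ equivariantly into the category that defines $K_G(R)$.

\begin{lem}\label{lem:D}
The category $\cD_0$ is the base of a spectral Waldhausen category $\cD$ with $G$-action. There is an equivariant spectral functor $j\colon R\to\cD$ that satisfies the hypotheses of Theorem \ref{thm:morita} for every $g\in G$.
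\end{lem}

\begin{proof}
Let $\cD(\Theta,\Psi)$ be the strict limit of the spectra $\cP(\Theta(h),\Psi(h))$ over $h\in\EG$. The transition maps are given by conjugating with the structure isomorphisms of $\Theta$ and $\Psi$. The group acts by $(gf)_h=g(f_{g^{-1}h})$. Projection to $h=e$ is an isomorphism, so $\ev\colon\cD\to\cP$ is an equivalence of enriched categories and of base categories. Hence $\cD$ is a spectral Waldhausen category.

Let $j$ send the unique object to the fixed object $\underline R$. On morphisms let it be the ring map
\[
R\longrightarrow\cD(\underline R,\underline R),\qquad r\longmapsto(\ell_{h^{-1}r})_{h\in G}.
\]
Conjugation by $k^{-1}h$ takes $\ell_{h^{-1}r}$ to $\ell_{k^{-1}r}$, so this lands in the limit. It is equivariant because $(g^{-1}h)^{-1}r=h^{-1}(gr)$. Its component at $h=e$ is the equivalence $\ell$. Every perfect module lies in the thick subcategory generated by $R$, so $\underline R$ generates $\cD$.
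\end{proof}

\begin{thm}\label{thm:trace}
There is a morphism $\tr\colon\iota\,\cI K_G(R)\to\ETHH(R)$ in $\Sp^\Gamma_\cF$ whose underlying map of spectra is the Dennis trace.
\end{thm}

\begin{proof}
For a spectral Waldhausen category $\cC$ with $G$-action, let $U(\cC)\in\Sp^\Gamma_\cF$ be the suspension spectrum of the based $G$-set $\ob\cC$, with trivial circle action. The maps $c\mapsto 1_c\wedge\dots\wedge1_c$ send the constant cyclic spectrum $\Sigma^\infty(\ob\cC)_+$ to the cyclic bar construction of $Q\cC$, naturally in $\cC$. Apply this to the inclusion $0\to\cC$ and take cofibers. Since $T(0)\simeq0$, we obtain a natural transformation $u\colon U\to T$.

The functor $\iota$ preserves colimits and suspension spectra, so $\iota\,\cI K_G(R)\simeq U^{\st}(\cD)$ by Section \ref{sec:K}. Consider the zigzag
\begin{equation}\label{eq:zigzag}
U^{\st}(\cD)\xrightarrow{\ u^{\st}\ }T^{\st}(\cD)\longleftarrow T(\cD)\xleftarrow{\ j\ }T(R)\longrightarrow\ETHH(R).
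\end{equation}
By Corollary \ref{cor:T}, the functor $\Phi^{L(g,m)}$ takes the two backward maps to
\[
\THH^{\st}(\cD;g)\longleftarrow\THH(\cD;g)\longleftarrow\THH(R;g).
\]
The first of these is an equivalence by Theorem \ref{thm:add}. The second is an equivalence by Lemma \ref{lem:D} and Theorem \ref{thm:morita}. So both backward maps are invertible in $\Sp^\Gamma_\cF$, and \eqref{eq:zigzag} defines $\tr$. Its underlying map is identified by the case $g=e$, $m=1$ of the next theorem.
\end{proof}

\begin{thm}\label{thm:fixed}
For $L=L(g,m)$, the map $\Phi^L(\tr)$ is $\tr_g\colon K_G(R)^{\langle g\rangle}\to\THH(R;g)$. In particular, for $G=C_n$ and $\Delta=L(\sigma,n)$, the map $\Phi^\Delta(\tr)$ is \eqref{eq:aghkk}.
\end{thm}

\begin{proof}
We have $\Phi^LU(\cC)\simeq\Sigma^\infty(\ob\cC)^{\langle g\rangle}$, and fixed points commute with $w_\bullet S^{(n)}_\bullet$ on $\cD_0$. Hence
\[
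\Phi^LU^{\st}(\cD)\simeq K(\cD_0^{\langle g\rangle})\simeq K_G(R)^{\langle g\rangle}.
\]
By the formula for $\delta$, the map $\Phi^Lu$ sends an object fixed by $g$ to the $0$-simplex given by its identity. So the first two arrows of \eqref{eq:zigzag} induce $\tau_\cD\circ K(b)$, where
\[
b\colon\cD_0^{\langle g\rangle}\to\End(\cD_0,g),\qquad b(\Theta)=(\Theta,\id).
\]

The maps $\Theta(e\to h)$ form a natural isomorphism $\alpha\colon\const\,\Theta(e)\to\Theta$. If $g\Theta=\Theta$, then $(g\alpha)_h=\Theta(g\to h)$, and so $(g\alpha)_h\circ\Theta(e\to g)=\alpha_h$. This says that $\alpha$ is an isomorphism $\const\circ a\cong b$. Since $\const\colon\cP\to\cD$ commutes with $g$, naturality of $\tau$ gives
\[
j_*\circ\Phi^L(\tr)\simeq\tau_\cD\circ K(b)\simeq\const_*\circ\tau_\cP\circ K(a).
\]

The functor $\ev$ and the natural isomorphism $(g\Theta)(e)=g\Theta(g^{-1})\cong g\Theta(e)$ induce a map $\ev_*\colon\THH(\cD;g)\to\THH(\cP;g)$. By their definitions, $\ev_*\const_*=\id$ and $\ev_*j_*=\mu$. Applying $\ev_*$ to the last display gives $\mu\circ\Phi^L(\tr)\simeq\tau_\cP\circ K(a)$, as required.
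\end{proof}

We now forget the circle action.

\begin{cor}\label{cor:borel}
The Dennis trace underlies a map $\cI K_G(R)\to\eTHH(R)$ of Borel $G$-spectra. If $|G|$ is invertible in the underlying ring $\pi_0R$, it underlies a map of genuine $G$-spectra $K_G(R)\to\ETHH(R)$.
\end{cor}

\begin{proof}
Restriction to $G\times1$ takes $\cF$-equivalences to underlying equivalences, which proves the first claim. Writing $Y=\ETHH(R)$, a Borel map is the same as a genuine map $K_G(R)\to F(EG_+,Y)$.

Suppose that $|G|$ is invertible in $\pi_0R$. It then acts invertibly on each $R^{\wedge(q+1)}$, and hence on the underlying spectrum of $Y$. So the norm maps $Y_{hH}\to Y^{hH}$ are equivalences for all $H\leq G$. That is, the composite $EG_+\wedge Y\to Y\to F(EG_+,Y)$ is a genuine equivalence. Therefore $Y\to F(EG_+,Y)$ has a section, and we compose with it.
\end{proof}

\begin{rem}
The Borel form of $(*)$ does not need Section \ref{sec:fixed}. Read \eqref{eq:zigzag} in Borel $G$-spectra. Each arrow is equivariant by naturality, and the backward arrows are invertible by the untwisted cases of Theorems \ref{thm:morita} and \ref{thm:add}. This is a concrete form of the standard fact that a natural transformation is Borel equivariant on objects with a group action.
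\end{rem}

\section{Obstructions at subgroups of $G$}\label{sec:obstruction}

In this section $G$ is nontrivial. We exhibit an equivariant module whose Dennis trace does not lift to any nontrivial fixed points.

Let $M=\{1\}\sqcup\{x_g: g\in G\}$ be the monoid with identity $1$ and
\[
x_gx_h=x_g\qquad\text{for all }g,h\in G.
\]
The group $G$ acts on $M$ by automorphisms via $k\cdot x_g=x_{kg}$. Put $R_0=\Sigma^\infty M_+$, and let $R\to R_0$ be a cofibrant replacement of ring $G$-spectra.

\begin{thm}\label{thm:counter}
There is a class $\xi\in\pi_0^GK_G(R)$ with the following property. For every $e\neq H\leq G$, the Dennis trace of the underlying class of $\xi$ is not in the image of either restriction map
\[
\pi_0^H\eTHH(R)\to\pi_0\THH(R),\qquad \pi_0^H\ETHH(R)\to\pi_0\THH(R).
\]
Hence $(*)$ fails for $R$ with the weak equivalences of \cite{CGK}, and no map $K_G(R)^H\to\ETHH(R)^H$ is compatible with the Dennis trace.
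\end{thm}

\begin{proof}
The homomorphism $M\to1$ gives an equivariant ring map $\epsilon\colon R_0\to\bS$. Through it, $\bS$ with trivial $G$-action becomes a semilinear module over $R_0$, and so over $R$. Since $R$ is good, the bar construction $P=B(\bS,R,R)$ is a cofibrant $R$-module equivalent to $\bS$. It inherits a semilinear action of $G$.

Since $x_ey=x_e$ for all $y\in M$, the map $s\colon\bS\to R_0$ given by $x_e$ is a nonequivariant map of right modules. We have $\epsilon s=\id$, and $s\epsilon$ is left multiplication by $x_e$. So $P$ is perfect: it is the summand of $R$ defined by the idempotent $x_e\in\pi_0R=\Z[M]$. Let $\xi$ be the class of the fixed object $\underline P$. Its underlying class is $[P]$. The $0$-simplices $\epsilon s$ and $s\epsilon$ are the two faces of a $1$-simplex, so the Dennis trace of $[P]$ is the image $[x_e]$ of $x_e$ in $\pi_0\THH(R)$.

The cyclic bar construction of $R_0$ is $\Sigma^\infty(B^{\mathrm{cyc}}M)_+$. A product in $M$ equals $1$ only if all its factors do. Therefore $B^{\mathrm{cyc}}M=*\sqcup Y$, where the simplices of $Y$ are the tuples with at least one entry of the form $x_g$. The group $G$ acts freely on these tuples, so $Y$ is a free $G$-CW complex. Consider the equivariant map of orthogonal spectra
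\[
|\Ncyc_\bullet(R)|\longrightarrow\Sigma^\infty(B^{\mathrm{cyc}}M)_+\longrightarrow\Sigma^\infty Y_+ .
\]
Following it by $Y\to *$ gives a homomorphism $\deg\colon\pi_0\THH(R)\to\Z$ with $\deg[x_e]=1$.

Let $H\neq e$. On the trivial universe $(\Sigma^\infty Y_+)^H=*$, so every class restricted from $\pi_0^H\eTHH(R)$ has degree $0$. On a complete universe, the tom Dieck splitting \cite[V.11]{LMS} shows that $\pi_0^H\Sigma^\infty Y_+$ is generated by transfers of points $y\in Y$ from the trivial subgroup, because $Y$ is free. Such a transfer restricts to $\sum_{h\in H}[hy]$. So every class restricted from $\pi_0^H\ETHH(R)$ has degree divisible by $|H|$. In neither case is the degree $1$.

A map of either kind excluded in the statement would send the restriction of $\xi$ to $H$ to a class restricting to $[x_e]$, so no such map exists.
\end{proof}

\begin{cor}\label{cor:sharp}
Let $\cF'$ be a nonempty family of finite subgroups of $\Gamma$. The Dennis trace underlies a morphism $\iota\,\cI K_G(R)\to\ETHH(R)$ in $\Sp^\Gamma_{\cF'}$ for every cofibrant $R$ if and only if $\cF'\subseteq\cF$.
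\end{cor}

\begin{proof}
If $\cF'\subseteq\cF$, localize the map of Theorem \ref{thm:trace}. Otherwise $\cF'$ contains $H\times1$ for some $H\neq e$, so $\pi_0^{H}$ is defined on $\Sp^\Gamma_{\cF'}$. The change of universe map sends $\xi$ to a class in $\pi_0^H(\iota\,\cI K_G(R))$ with underlying class $[P]$. Its image under the supposed morphism would contradict Theorem \ref{thm:counter}.
\end{proof}

\begin{rem}
The example shows where the argument of \cite{CGK} breaks down. The unit of the Morita adjunction in \cite[Proposition 6.8]{CGK} is obtained by inverting the map
\[
B(P,R,F_R(P,R))\longrightarrow F_R(P,P).
\]
For perfect $P$ this is an underlying equivalence, but it need not be an equivalence on fixed points. For the module $\bS$ over $R_0$ we have $F_{R_0}(\bS,R_0)\cong\Sigma^\infty G_+$, so the source is free, while the target is $\bS$ with trivial action. Our example does not address \cite[Theorem 8.2]{CGK}, whose target is the cyclic bar construction of a category of modules.
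\end{rem}

We close by showing that $(*)$ fails even for the initial ring.

\begin{exmp}\label{ex:sphere}
Suppose that the Dennis trace underlies a morphism $t\colon\cI K_G(\bS)\to\eTHH(\bS)$ in the sense of \cite{CGK}. The target is the sphere with trivial action, indexed on the trivial universe. The fixed object $\underline\bS$ gives a map from the genuine sphere $\bS_G$ to $K_G(\bS)$. The Dennis trace of $[\bS]$ is $1$, so the composite
\[
\cI\bS_G\longrightarrow\cI K_G(\bS)\xrightarrow{\ t\ }\eTHH(\bS)
\]
is an underlying equivalence. It is therefore an equivalence on homotopy fixed points.

Let $C\leq G$ have prime order, with Burnside ring $A(C)\cong\Z^2$. It follows that the map $A(C)=\pi_0^C\bS_G\to\pi_0\bS^{hC}$ factors through $\pi_0^C\eTHH(\bS)=\Z$. But this map is injective. Indeed, its composite to $KU^0(BC)$ is the inclusion of $A(C)$ in the complex representation ring followed by Atiyah's completion map, which is injective for groups of prime power order \cite{Atiyah}. This is a contradiction.
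\end{exmp}

\begin{thebibliography}{99}

\bibitem{AGHKK}
K.~Adamyk, T.~Gerhardt, K.~Hess, I.~Klang, and H.~J. Kong.
A shadow perspective on equivariant Hochschild homologies.
\emph{Int. Math. Res. Not. IMRN}, 18:15299--15357, 2023.

\bibitem{ABGHLM}
V.~Angeltveit, A.~J. Blumberg, T.~Gerhardt, M.~A. Hill, T.~Lawson, and M.~A. Mandell.
Topological cyclic homology via the norm.
\emph{Doc. Math.}, 23:2101--2163, 2018.

\bibitem{Atiyah}
M.~F. Atiyah.
Characters and cohomology of finite groups.
\emph{Publ. Math. IH\'ES}, 9:23--64, 1961.

\bibitem{BM12}
A.~J. Blumberg and M.~A. Mandell.
Localization theorems in topological Hochschild homology and topological cyclic homology.
\emph{Geom. Topol.}, 16:1053--1120, 2012.

\bibitem{BM20}
A.~J. Blumberg and M.~A. Mandell.
Localization for $THH(ku)$ and the topological Hochschild and cyclic homology of Waldhausen categories.
\emph{Mem. Amer. Math. Soc.}, 265(1286), 2020.

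\bibitem{BHM}
M.~B\"okstedt, W.~C. Hsiang, and I.~Madsen.
The cyclotomic trace and algebraic $K$-theory of spaces.
\emph{Invent. Math.}, 111:465--539, 1993.

\bibitem{CLMPZ}
J.~A. Campbell, J.~A. Lind, C.~Malkiewich, K.~Ponto, and I.~Zakharevich.
$K$-theory of endomorphisms, the $TR$-trace, and zeta functions.
arXiv:2005.04334. Numbering follows the arXiv version.

\bibitem{CLMPZ2}
J.~A. Campbell, J.~A. Lind, C.~Malkiewich, K.~Ponto, and I.~Zakharevich.
Spectral Waldhausen categories, the $S_\bullet$-construction, and the Dennis trace.
\emph{Grad. J. Math.}, 9(2):27--60, 2024.

\bibitem{CGK}
D.~Chan, T.~Gerhardt, and I.~Klang.
Trace methods for equivariant algebraic $K$-theory.
arXiv:2505.11327v1, 2025.

\bibitem{CGKW}
D.~Chan, M.~Gotliboym, I.~Klang, and N.~Wisdom.
Computations in equivariant topological Hochschild homology.
arXiv:2608.11376, 2026.

\bibitem{DM}
B.~I. Dundas and R.~McCarthy.
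Topological Hochschild homology of ring functors and exact categories.
\emph{J. Pure Appl. Algebra}, 109:231--294, 1996.

\bibitem{HHR}
M.~A. Hill, M.~J. Hopkins, and D.~C. Ravenel.
On the nonexistence of elements of Kervaire invariant one.
\emph{Ann. of Math. (2)}, 184:1--262, 2016.

\bibitem{HR}
K.~Hilman and M.~Ramzi.
Equivariant localizing motives and multiplicative norms on algebraic $K$-theory.
arXiv:2603.15873, 2026.

\bibitem{LMS}
L.~G. Lewis, Jr., J.~P. May, and M.~Steinberger.
\emph{Equivariant stable homotopy theory}.
Lecture Notes in Math. 1213, Springer, 1986.

\bibitem{Malkiewich}
C.~Malkiewich.
Cyclotomic structure in the topological Hochschild homology of $DX$.
\emph{Algebr. Geom. Topol.}, 17:2307--2356, 2017.

\bibitem{MM}
C.~Malkiewich and M.~Merling.
Equivariant $A$-theory.
\emph{Doc. Math.}, 24:815--855, 2019.

\bibitem{MandellMay}
M.~A. Mandell and J.~P. May.
Equivariant orthogonal spectra and $S$-modules.
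\emph{Mem. Amer. Math. Soc.}, 159(755), 2002.

\bibitem{Merling}
M.~Merling.
Equivariant algebraic $K$-theory of $G$-rings.
\emph{Math. Z.}, 285:1205--1248, 2017.

\bibitem{SS00}
S.~Schwede and B.~Shipley.
Algebras and modules in monoidal model categories.
\emph{Proc. London Math. Soc. (3)}, 80:491--511, 2000.

\bibitem{SS03}
S.~Schwede and B.~Shipley.
Equivalences of monoidal model categories.
\emph{Algebr. Geom. Topol.}, 3:287--334, 2003.

\end{thebibliography}
\end{document}
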